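\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Competitive Local Routing with Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ vertices in the plane, some pairs of which are joined by non-crossing segments, called constraints, that block visibility. Bose, Fagerberg, van Renssen, and Verdonschot proved that a message can be routed between any two visible vertices $s$ and $t$ of the constrained $\Theta_6$-graph, 1-locally and without memory, along a path of length at most $2|st|$. We give a short, self-contained proof of this theorem. We define the path on the vertices that see $st$ horizontally, where the constraints play no further role, and show that a single local rule follows it in every graph between the constrained half-$\Theta_6$-graph and the visibility graph. Additionally, we derive from it their $\Omega(\sqrt n)$ lower bound for arbitrary pairs and their 18-competitive algorithm for the constrained half-$\Theta_6$-graph.
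\end{abstract}

\section{Introduction}

In local routing, each vertex of a network must pass a message on while knowing only its immediate surroundings and the positions of the source and the destination. Without obstacles, this problem is well understood on the $\Theta_6$-graph. Chew~\cite{Chew} found paths of length at most $2|st|$ in the Delaunay graph of an equilateral triangle by staying close to the segment $st$. Bonichon \emph{et al.}~\cite{BGHI} identified this graph with the half-$\Theta_6$-graph, and Bose \emph{et al.}~\cite{Unconstrained} determined the optimal routing ratios of both graphs. Their algorithms were later simplified~\cite{BCD} and extended to other triangles~\cite{BCS}.

Obstacles are commonly modeled by a set $S$ of non-crossing segments between vertices of $P$, called \emph{constraints}. We call a segment \emph{free} if no constraint crosses it, that is, intersects it properly. Two vertices \emph{see} each other if the segment between them is free, and these pairs form the \emph{visibility graph}. Sparse subgraphs that approximate its distances go back to Clarkson~\cite{Clarkson}. The constrained half-$\Theta_6$-graph is such a subgraph, and it is plane~\cite{Spanner}.

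The main theorem of Bose, Fagerberg, van Renssen, and Verdonschot~\cite{BFRV} states that the ratio 2 can still be achieved locally on the constrained $\Theta_6$-graph, provided that $s$ sees $t$. Their algorithm serves as a subroutine for routing between vertices that do not see each other~\cite{Visibility}, and to our knowledge theirs is the only proof so far. It uses a lemma on convex chains, an induction over canonical triangles, the planarity of the half-$\Theta_6$-graph, and a case analysis that maintains an empty polygon. A further lemma is needed to recognize the edges of the half-$\Theta_6$-graph locally (see~\cite{NonVisible} for a related test).

In this paper, we prove the same theorem (Theorem~\ref{thm:main}) without any of these ingredients. We first define the path, by always moving to the lowest vertex of a certain region that sees $st$ horizontally. Such a vertex exists because $t$ qualifies. One elementary lemma then shows that each step is an edge and can be found locally. Since the chosen vertex is the best among all candidates, adjacent or not, extra edges cannot mislead the algorithm and need not be recognized. The proof ends in Section~\ref{sec:full} and does not use Section~\ref{sec:lower}. In Sections~\ref{sec:lower} and~\ref{sec:negative} we also reprove the other two theorems of~\cite{BFRV}.

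All bounds in this paper are due to~\cite{BFRV}, and so are several ideas. Our search region is essentially theirs, although they select an edge by its angle. Our length estimate is the unfolding argument of~\cite{Chew,BFRV} written as a potential function; potentials are also used in~\cite{BCS}. Horizontal visibility is the notion behind trapezoidal decompositions, and choosing an extreme vertex to obtain visibility is a standard device, used for example in~\cite{Spanner,BFRV}. What is new is the description of the path by horizontal visibility and the proof built on it.

\section{Preliminaries}

The rays from a vertex $u$ whose angles with the $x$-axis are multiples of $\pi/3$ bound six open \emph{cones}. Three of them are \emph{positive}: the upward cone $C_0^u$, the lower left cone $C_1^u$, and the lower right cone $C_2^u$. The other three are \emph{negative}. As in~\cite{BFRV}, we assume general position: no three vertices are collinear and no two lie on a line parallel to a cone boundary. In particular, all vertices have different heights.

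The constraints incident to $u$ divide its cones into \emph{subcones}, and the other endpoint of such a constraint belongs to the subcones on both sides of it. In the \emph{constrained $\Theta_6$-graph}, every vertex is joined to the closest vertex that it sees in each of its subcones, where closeness is measured by projection onto the bisector of the whole cone. Doing this in the positive cones only gives the \emph{constrained half-$\Theta_6$-graph}, which we denote by $H$. Edges can be used in both directions. For $v\in C_0^u$, the \emph{canonical triangle} $T_{uv}$ is the part of the closure of $C_0^u$ that is no higher than $v$.

Next, we recall the routing model of~\cite{BFRV}. A deterministic algorithm is \emph{1-local} if its decision at $u$ depends only on the source, the destination, the memory carried by the message, and the information stored at $u$. This information consists of the positions of $u$ and its neighbors and of the constraints incident to $u$. (The incident constraints are used in~\cite{BFRV} and listed explicitly in~\cite{Visibility}.) A word of memory holds $\log_2 n$ bits or a point of the plane. An algorithm is \emph{$c$-competitive} if the message travels at most $c$ times the distance from source to destination. We use the Euclidean distance for upper bounds and the distance in the graph for the lower bound, which is the stronger choice in both cases.

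Finally, a \emph{vertex} is always an element of $P$, whereas a \emph{point} may be anywhere in the plane.

\section{Lower Bound on Local Routing}\label{sec:lower}

We first show why the upper bounds are restricted to visible pairs. The stretched grid and the averaging argument come from~\cite{BFRV}, which adapts~\cite{Convex}. We shorten the proof by making every grid edge a constraint, by stopping the algorithm before it can reach the boundary, and by letting Theorem~\ref{thm:main} supply the short path.

\begin{theorem}\label{thm:lower}
Even with unlimited memory, a deterministic 1-local algorithm cannot be $o(\sqrt n)$-competitive on all pairs of vertices of constrained $\Theta_6$-graphs with $n$ vertices.
\end{theorem}

\begin{proof}
Fix $k\ge1$ and let $m=2k^2$. For $|i|,|j|\le 3m$ with $i+j$ even, place a vertex $[i,j]$ at $(i,j/m)$, in column $i$ and row $j$. Join it by constraints to those of $[i\pm2,j]$ and $[i\pm1,j\pm1]$ that exist. A \emph{diamond} of column $i$ consists of the vertices $[i,j]$, $[i\pm1,j+1]$, $[i,j+2]$ and the five constraints between them. We obtain general position by a perturbation so small that the finitely many disjointness relations and strict inequalities used below remain true.

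Route from $s=[0,0]$ to $t=[0,m]$. An interior vertex sees only its six grid neighbors, so each step from it has length more than 1 and changes the row by at most one and the column by at most two. Hence an algorithm that reaches $t$ takes at least $m$ steps, and the first $m$ start at interior vertices. Keep the at most $4m$ diamonds that contain one of these starting vertices. Also keep the vertices and constraints of rows $0$ and $m$ from column $0$ to column $2k$, and delete everything else. The number $n$ of remaining vertices satisfies $k<n=O(k^2)$.

Whether a grid edge belongs to the $\Theta_6$-graph depends only on the two triangles of constraints next to it, and all six triangles around each starting vertex were kept. The algorithm therefore repeats its first $m$ steps on the new instance and travels more than $m$.

One of the columns $2,4,\dots,2k$ has at most $4m/k=8k$ kept diamonds. Consider two consecutive kept vertices in this column. Either they are the bottom and top of a kept diamond, and are connected by two of its sides, or no constraint meets the segment between them except at its ends. Going along row $0$, up this column, and back along row $m$ thus gives a path from $s$ to $t$ in the visibility graph. Its length before the perturbation is at most $2k+(2\cdot 8k+1)+2k<22k$. By Theorem~\ref{thm:main}, the $\Theta_6$-graph contains a path of length less than $44k$. The ratio is at least $m/(44k)=k/22=\Omega(\sqrt n)$.
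\end{proof}

\section[Routing on the Constrained Theta-6-Graph]{Routing on the Constrained $\boldsymbol{\Theta_6}$-Graph}

In this section, $s$ and $t$ see each other, $t\in C_0^s$, and $T=T_{st}$. For a point $p\in T$, let $p'$ be the point of $st$ at the height of $p$. We call $p$ \emph{exposed} if $pp'$ is free. In particular, every point of $st$ is exposed.

For $p,q\in T$ at different heights, the \emph{corridor} $W(p,q)$ is the union of the segments $zz'$ over all $z\in pq$ (see Figure~\ref{fig}). It consists of two triangles if $pq$ crosses $st$, and it is convex otherwise. Its angle at $p$ lies between $pq$ and $pp'$, or between $pq$ and $st$ if $p$ is on $st$. We say that $p$ \emph{faces} $q$ if $pq$ is free and no constraint with endpoint $p$ lies strictly inside this angle. A vertex can determine 1-locally which of its neighbors it faces.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
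\fill[black!15] (0.097,0.967)--(-2.232,5)--(1.232,5)--(0.347,3.466)--cycle;
\draw (0,0)--(-2.887,5)--(2.887,5)--cycle;
\draw[dashed] (0,0)--(0.5,5);
\draw[dotted] (0.347,3.466)--(-0.5,2)--(0.2,2);
\fill (0,0) circle (2pt) node[below]{$s$};
\fill (0.5,5) circle (2pt) node[above]{$t$};
\fill (-0.5,2) circle (2pt) node[left]{$u$};
\node[right] at (0.2,2) {$u'$};
\node at (-0.7,4.1) {$Q(u)$};
\begin{scope}[xshift=6cm]
\fill[black!15] (-1.4,1)--(-0.8,4)--(0,4)--(0,1)--cycle;
\draw (0,1)--(-1.4,1)--(-0.8,4)--(0,4);
\draw[dashed] (0,0)--(0,5);
\fill (-1.4,1) circle (2pt) node[left]{$p$};
\fill (-0.8,4) circle (2pt) node[left]{$q$};
\node[right] at (0,1) {$p'$};
\node[right] at (0,4) {$q'$};
\end{scope}
\begin{scope}[xshift=9.5cm]
\fill[black!15] (-0.7,1)--(0,2.4)--(0,1)--cycle;
\fill[black!15] (0.8,4)--(0,2.4)--(0,4)--cycle;
\draw (0,1)--(-0.7,1)--(0.8,4)--(0,4);
\draw[dashed] (0,0)--(0,5);
\fill (-0.7,1) circle (2pt) node[left]{$p$};
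\fill (0.8,4) circle (2pt) node[right]{$q$};
\node[right] at (0,1) {$p'$};
\node[left] at (0,4) {$q'$};
\end{scope}
\end{tikzpicture}
\caption{The search region $Q(u)$ and two corridors $W(p,q)$. The segment $st$ is dashed.}
\label{fig}
\end{figure}

The following auxiliary lemma contains all the reasoning about constraints that the main theorem requires.

\begin{lemma}\label{lem:corridor}
Let $p$ be an exposed vertex or a point of $st$, let $q$ be a vertex of $T$ at a different height, and let $W=W(p,q)$.
\begin{enumerate}
\item[(a)] If $p$ faces $q$, then $W$ contains an exposed vertex other than $p$.
\item[(b)] If $p$ and $q$ are exposed vertices and $W$ contains no other exposed vertex, then $p$ and $q$ face each other.
\item[(c)] If $p$ is a vertex that faces $q$, then $q$ lies in a subcone of $p$ in which $p$ faces every vertex of $T$ that it sees.
\end{enumerate}
\end{lemma}

\begin{proof}
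(a) Among the vertices of $W$ other than $p$, let $w$ be the one whose height is nearest to that of $p$. Suppose that a constraint crosses $ww'$. The crossing lies strictly between $pq$ and $st$. Follow the constraint from there towards the height of $p$. It stays in $W$ because $pq$ and $st$ are free, and by the choice of $w$ it does not end before it meets $pp'$. As it crosses neither $pp'$ nor $st$, it has $p$ as an endpoint and lies strictly inside the angle of $W$ at $p$. This is impossible, so $w$ is exposed.

(b) Let $D$ be $W$ if $W$ is convex, and either of its two triangles otherwise. Apart from the side on $pq$, every side of $D$ is part of one of the free segments $pp'$, $qq'$, and $st$. Suppose that a constraint contains an interior point $z$ of $D$. Follow it from $z$ in a direction in which the distance to the line $pq$ does not decrease. It cannot leave $D$, so it ends at a vertex in $D$ that is at least as far from this line as $z$.

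It follows that the vertex $w$ in $D$ farthest from the line is neither $p$ nor $q$, and so is not exposed. A constraint thus crosses $ww'$, at an interior point of $D$ that is farther from the line than $w$. Following this constraint gives a vertex farther than $w$, a contradiction. Hence no constraint meets the interior of $W$. This proves (b), since a constraint that crosses $pq$ meets this interior or crosses $st$.

(c) Take a subcone that contains $q$. If $pq$ is a constraint, take the one on the side of $W$, or either one if $pq=st$. Turning $pq$ within this subcone never brings a constraint strictly inside the angle of the corridor at $p$.
\end{proof}

\subsection[Positive Routing on the Constrained Half-Theta-6-Graph]{Positive Routing on the Constrained Half-$\boldsymbol{\Theta_6}$-Graph}

Let $e_\ell$ and $e_r$ be the unit vectors along the left and right boundary of $C_0^s$. Write each point as
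\[
p=s+\ell(p)\,e_\ell+r(p)\,e_r ,
\]
and let $h=\ell+r$, which is proportional to the height above $s$. The cone $C_0^u$ is given by $\ell>\ell(u)$ and $r>r(u)$, and closer in it means lower. The cone $C_1^u$ is given by $\ell>\ell(u)$ and $h<h(u)$, and closer in it means larger $r$.

A point $p\in T$ is \emph{left} if $\ell(p)/\ell(t)\ge r(p)/r(t)$, that is, if it lies on or to the left of $st$. It is \emph{right} if the reverse inequality holds, so points of $st$ are both. Reflection in a vertical line exchanges left with right and $\ell$ with $r$, and maps positive cones to positive cones. The \emph{search region} of a vertex $u\in T$ is
\[
Q(u)=\{p \text{ left}: r(p)>r(u)\}\ \cup\ \{p \text{ right}: \ell(p)>\ell(u)\}.
\]

\noindent\textbf{Positive Routing Algorithm.} At a vertex $u\ne t$, move to the lowest neighbor in $Q(u)$ that $u$ faces.

\medskip
We need two properties of the search region. Suppose that $u$ is left, and let $L(u)$ be the first set in the definition of $Q(u)$. A point $p$ of the second set satisfies $r(p)/r(t)\ge\ell(p)/\ell(t)>\ell(u)/\ell(t)\ge r(u)/r(t)$, so
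\begin{equation}\label{eq:union}
Q(u)=L(u)\cup(C_0^u\cap T).
\end{equation}
Both sets on the right-hand side are convex and contain the segment from $u$ to any of their points, except for $u$ itself. Moreover, moving horizontally towards $st$ increases $r$ for a left point and $\ell$ for a right point. Therefore
\begin{equation}\label{eq:star}
W(u,y)\setminus\{u\}\subseteq Q(u)\qquad\text{for every vertex } y\in Q(u).
\end{equation}

We run the algorithm on any subgraph $G$ of the visibility graph that contains $H$. It maintains the following invariant, which clearly holds at $s$.

\begin{quote}
\textbf{Invariant.} The current vertex $u$ is exposed, and no exposed vertex of $Q(u)$ is lower than $u$.
\end{quote}

\begin{lemma}\label{lem:step}
If the invariant holds at $u\neq t$, then $Q(u)$ has a lowest exposed vertex $v$. The vertices $u$ and $v$ face each other, $uv$ is an edge of $H$, the algorithm moves to $v$, and the invariant holds at $v$.
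\end{lemma}

\begin{proof}
By symmetry, let $u$ be left. Since $r(u)\le r(u')<r(t)$, the exposed vertex $t$ lies in $Q(u)$. So $v$ exists, and by the invariant it is higher than $u$. By~\eqref{eq:star} and the choice of $v$, the only exposed vertices in $W(u,v)$ are $u$ and $v$. By Lemma~\ref{lem:corridor}(b), they face each other.

If $u$ faces a vertex $y\in Q(u)$, then Lemma~\ref{lem:corridor}(a) and~\eqref{eq:star} give an exposed vertex of $Q(u)$ in $W(u,y)$. This vertex is at least as high as $v$, and hence so is $y$. Thus $v$ is the lowest vertex of $Q(u)$ that $u$ faces, and the algorithm moves to $v$ provided that $uv$ is an edge of $H$. To show that it is, we consider two cases.

\textbf{Case (a):} $v\in C_0^u$. Take the subcone of $u$ that Lemma~\ref{lem:corridor}(c) provides for $v$. A lower visible vertex in it would lie in $Q(u)$ and be faced by $u$, which we just excluded. So $v$ is the closest visible vertex in this subcone.

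\textbf{Case (b):} $v\notin C_0^u$. By~\eqref{eq:union}, we have $v\in L(u)$ and $\ell(v)<\ell(u)$, so $u\in C_1^v$. Take the subcone of $v$ that Lemma~\ref{lem:corridor}(c) provides for $u$, and suppose that $v$ sees a vertex $y$ in it that is closer than $u$. Then $r(y)>r(u)$, $\ell(y)>\ell(v)$, and $h(y)<h(v)$. It follows that $y\in T$ and $r(y)<r(v)$, so $y$ is left because $v$ is. Hence $v$ and $y$ both lie in $L(u)$, and so does $W(v,y)$. Since $v$ faces $y$, Lemma~\ref{lem:corridor}(a) gives an exposed vertex of $L(u)$ that is lower than $v$, a contradiction.

It remains to check the invariant at $v$. If $v$ is left, then by~\eqref{eq:union} the points of $Q(v)$ below $v$ are left and have $r>r(v)>r(u)$. If $v$ is right, they are right and have $\ell>\ell(v)>\ell(u)$. In both cases they lie in $Q(u)$, so none of them is an exposed vertex.
\end{proof}

\begin{theorem}\label{thm:positive}
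Let $s$ see $t$, with $t$ in a positive cone of $s$. On every subgraph of the visibility graph that contains $H$, the positive routing algorithm is 1-local, uses no memory, and reaches $t$ along a path in $H$ of length at most $2|st|$.
\end{theorem}

\begin{proof}
After a rotation by a multiple of $2\pi/3$, we have $t\in C_0^s$. By Lemma~\ref{lem:step}, the message moves upward in $T$ along edges of $H$ until it reaches $t$. Let $M=\max\{\ell(t),r(t)\}$ and
\[
\Phi(p)=h(p)+M\cdot\min\left\{\frac{\ell(p)}{\ell(t)},\frac{r(p)}{r(t)}\right\}.
\]
Cut each edge of the path where it crosses $st$, and consider a piece that consists of left points. Its edge $uv$ either starts at a left vertex or crosses $st$ from the right, in which case $v\in C_0^u$. Either way, $r$ increases along the piece, by~\eqref{eq:union} or its mirror image. The displacement of the piece is $\Delta h\,e_\ell+\Delta r\,(e_r-e_\ell)$, and $e_r-e_\ell$ is a unit vector. Its length is therefore at most
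\[
\Delta h+\Delta r\le\Delta h+M\,\Delta r/r(t)=\Delta\Phi .
\]
Right pieces are symmetric, so the path has length at most $\Phi(t)-\Phi(s)=h(t)+M$. With $N=\min\{\ell(t),r(t)\}$, this equals $2M+N$, and $(2M+N)^2\le4(M^2+MN+N^2)=4|st|^2$.
\end{proof}

\subsection[Routing on the Constrained Theta-6-Graph]{Routing on the Constrained $\boldsymbol{\Theta_6}$-Graph}\label{sec:full}

The main theorem now needs no further work.

\begin{theorem}\label{thm:main}
There is a deterministic 1-local 0-memory algorithm that routes between any two visible vertices $s$ and $t$ of the constrained $\Theta_6$-graph along a path of length at most $2|st|$.
\end{theorem}

\begin{proof}
Rotate by a multiple of $\pi/3$ so that $t\in C_0^s$. The rotation depends only on $s$ and $t$, and it preserves the definition of the constrained $\Theta_6$-graph. This graph is a subgraph of the visibility graph and contains the graph $H$ of the rotated instance, so Theorem~\ref{thm:positive} applies.
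\end{proof}

\subsection[Negative Routing on the Constrained Half-Theta-6-Graph]{Negative Routing on the Constrained Half-$\boldsymbol{\Theta_6}$-Graph}\label{sec:negative}

On $H$ itself, the destination may lie in a negative cone of the source. We keep our notation and route from $t$ to $s$. The strategy is that of~\cite{BFRV}: retrace the positive routing path $\Pi$ from $s$ to $t$, and resolve each ambiguity by the doubling search of Baeza-Yates \emph{et al.}~\cite{BCR}.

Among the neighbors of a vertex $v\in T$ that are left, lower than $v$, and faced by $v$, the one with the largest $r$ is the \emph{left parent} of $v$, if there is one. The \emph{right parent} is defined symmetrically. We call $v$ a \emph{junction} if it is $s$ or $t$, or if it has an edge $wv$ that crosses $st$, with $w\in T$ and $v\in C_0^w$. Parents and junctions can be determined 1-locally.

\begin{lemma}\label{lem:parent}
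If $u$ is left and immediately precedes $v$ on $\Pi$, then $u$ is the left parent of $v$. The same holds on the right.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}, $v$ faces $u$. Suppose that $v$ also faces a lower left vertex $y$ with $r(y)>r(u)$. Let $p=v$ if $v$ is left, and let $p$ be the crossing of $vy$ and $st$ otherwise. In the latter case, $r(p)>r(y')\ge r(y)$. In both cases, $p$ faces $y$ and $W(p,y)\subseteq L(u)$. Lemma~\ref{lem:corridor}(a) gives an exposed vertex of $Q(u)$ that is lower than $v$, contrary to Lemma~\ref{lem:step}.
\end{proof}

\begin{lemma}\label{lem:junction}
Every junction lies on $\Pi$.
\end{lemma}

\begin{proof}
Let $wv$ be an edge as in the definition, crossing $st$ at $x$, and assume that $v$ is left. Since $st$ is free, $wv$ is not a constraint, so $v$ lies in a single subcone of $w$ and is the lowest visible vertex there. Apply Lemma~\ref{lem:step} with $w$ and $v$ in place of $s$ and $t$. The vertices that $w$ then faces lie in this subcone, so the first step goes to $v$. Consequently,
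\begin{quote}
$(*)$ no vertex of $T_{wv}$ other than $w$ and $v$ is joined to $wv$ by a free horizontal segment.
\end{quote}
The triangle $D=xvv'$ lies in $T_{wv}$, and its sides $xv$ and $xv'$ are free. A constraint that meets its interior thus has its lower endpoint in $D$. If $D$ contained vertices other than $v$, the lowest would violate $(*)$. So no constraint meets the interior of $D$, and $v$ is exposed.

Let $u$ be the highest vertex of $\Pi$ below $v$. By Lemma~\ref{lem:step}, no exposed vertex of $Q(u)$ is lower than $v$, and it suffices to show that $v\in Q(u)$. Suppose not, so that $r(u)>r(v)$. By Lemma~\ref{lem:corridor}(a), the triangle $W(x,w)$ contains an exposed vertex $y$. This vertex is right and lower than $v$, and it has $\ell(y)\ge\ell(w)$. Since $y\notin Q(u)$, we get $\ell(u)\ge\ell(y)\ge\ell(w)$. Hence $u\in T_{wv}$, and $u$ lies strictly to the right of $wv$ because $r(u)>r(v)$. The horizontal segment from $u$ to $wv$ is then contained in $uu'\cup D$, so it is free. This contradicts $(*)$.
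\end{proof}

If an edge of $\Pi$ crosses $st$, its upper endpoint is a junction, by~\eqref{eq:union} or its mirror image. By Lemma~\ref{lem:parent}, the part of $\Pi$ from a junction $v\ne s$ down to the next junction is therefore one of two walks: the \emph{left walk}, which repeatedly takes the left parent, or the \emph{right walk}.

\medskip
\noindent\textbf{Negative Routing Algorithm.} At a junction $v\ne s$, let $B$ be the length of the shortest edge from $v$ to a parent. In round $i=0,1,\dots$, follow the left walk if $i$ is even and the right walk if $i$ is odd, for as long as this is possible within length $2^iB$. On reaching a junction, restart from there. At any other vertex, check that the positive routing rule leads back to the previous vertex; if it does not, step back and stop advancing. At the end of an unsuccessful round, return to $v$ by the positive routing rule.

\begin{theorem}\label{thm:negative}
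The negative routing algorithm is 1-local, uses $O(1)$ memory, and is 18-competitive between visible vertices of the constrained half-$\Theta_6$-graph.
\end{theorem}

\begin{proof}
The message stores $v$, the previous vertex, the budget, the distance covered, the side, and the direction of travel. The checks guarantee that it can return to $v$, and they always succeed along $\Pi$.

Let $d\ge B$ be the length of $\Pi$ from $v$ down to the next junction. Let $j$ be the first round on the correct side with $2^jB\ge d$. The search ends by round $j$, after a distance of at most $2\sum_{i<j}2^iB+d$. If $j\le1$, this is at most $3d$. If $j\ge2$, then $2^{j-2}B<d$, and it is at most $9d$. The junction found is lower than $v$ and lies on $\Pi$ by Lemma~\ref{lem:junction}, so it is at least $d$ further along $\Pi$. The total distance is thus at most 9 times the length of $\Pi$, which is at most $18|st|$ by Theorem~\ref{thm:positive}.
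\end{proof}

\section{Conclusion}

We gave a proof of the 2-competitive routing theorem of~\cite{BFRV} that consists of one lemma about corridors, one lemma about a single step, and a potential function. The same rule works unchanged on the constrained half-$\Theta_6$-graph, the constrained $\Theta_6$-graph, and every other subgraph of the visibility graph that contains the former.

Some questions remain. Without constraints, the optimal ratio for negative routing is $5/\sqrt3$~\cite{Unconstrained}, far below 18, and we do not know whether constraints really force a larger ratio or the use of memory. It would also be interesting to know whether restricting attention to exposed vertices leads to competitive routing on constrained $\Theta$-graphs with other numbers of cones.

\begin{thebibliography}{99}

\bibitem{BCR} R.~Baeza-Yates, J.~Culberson, and G.~Rawlins. Searching in the plane. \emph{Information and Computation}, 106(2):234--252, 1993.

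\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas. Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces. In \emph{Proceedings of WG}, 2010.

\bibitem{Convex} P.~Bose, A.~Brodnik, S.~Carlsson, E.~D. Demaine, R.~Fleischer, A.~L\'opez-Ortiz, P.~Morin, and J.~I. Munro. Online routing in convex subdivisions. \emph{International Journal of Computational Geometry and Applications}, 12(4), 2002.

\bibitem{BCD} P.~Bose, J.-L. De~Carufel, and O.~Devillers. Expected complexity of routing in $\Theta_6$ and half-$\Theta_6$ graphs. arXiv:1910.14289.

\bibitem{BCS} P.~Bose, J.-L. De~Carufel, and J.~Stuart. Tight routing and spanning ratios of arbitrary triangle Delaunay graphs. arXiv:2506.12625.

\bibitem{Unconstrained} P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot. Optimal local routing on Delaunay triangulations defined by empty equilateral triangles. \emph{SIAM Journal on Computing}, 44(6), 2015.

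\bibitem{BFRV} P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot. Competitive local routing with constraints. \emph{Journal of Computational Geometry}, 2017. arXiv:1412.0760.

\bibitem{Spanner} P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot. On plane constrained bounded-degree spanners. arXiv:1704.03596.

\bibitem{NonVisible} P.~Bose, M.~Korman, A.~van Renssen, and S.~Verdonschot. Constrained routing between non-visible vertices. arXiv:1710.08060.

\bibitem{Visibility} P.~Bose, M.~Korman, A.~van Renssen, and S.~Verdonschot. Routing on the visibility graph. arXiv:1803.02979.

\bibitem{Chew} L.~P. Chew. There are planar graphs almost as good as the complete graph. \emph{Journal of Computer and System Sciences}, 39(2):205--219, 1989.

\bibitem{Clarkson} K.~L. Clarkson. Approximation algorithms for shortest path motion planning. In \emph{Proceedings of STOC}, pages 56--65, 1987.

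\end{thebibliography}

\end{document}
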